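\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\def\ri{{\rm i}}
\def\rd{\,{\rm d}}

\title{\LARGE Log-concavity of $k$-rank statistics for integer partitions\\ in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_k(m,n)$ count the partitions of $n$ whose Garvan $k$-rank is $m$. We show that
$$N_k(m,n)^2\ge N_k(m-1,n)N_k(m+1,n)$$
for all $k\ge1$ and all $|m|\le n-k-71$, and that $71$ is best possible for every $k$. This settles a conjecture of Zhou, who proved it for fixed $k$ and sufficiently large $n$. The cases $k=1,2$ were recently settled by Mao--Shi--Zhu and Mao--Shi. For $k\ge3$ we prove the strict inequality whenever $k\ge11$ or $n\ge1000$, which covers everything outside the finite range checked by Zhou.
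\end{abstract}

{\small\noindent\textbf{\textit{Keywords and phrases---}} Partitions; $k$-rank; Log-concavity; Partial theta functions

\noindent\textbf{\textit{Mathematics Subject Classification 2020---}} Primary 11P82; Secondary 05A17, 05A20}

\section{Introduction and statement of results}
\subsection{Background}

Write $p(n)$ for the number of partitions of $n$, with $p(n)=0$ for $n<0$. Dyson's rank \cite{Dyson} and the Andrews--Garvan crank \cite{AG} are the statistics that account for Ramanujan's congruences for $p(n)$. Garvan \cite{Garvan} placed both in one family. For $k\ge1$ and $m\in\mathbb Z$, define $N_k(m,n)$ by
\begin{equation}\label{eqdef}
\sum_{n\ge0}N_k(m,n)q^n=\frac1{(q;q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j((2k-1)j-1)/2+|m|j}(1-q^j),
\end{equation}
where $(q;q)_\infty=\prod_{j\ge1}(1-q^j)$. For $n\ge2$, the numbers $N_1(m,n)$ and $N_2(m,n)$ count the partitions of $n$ with crank $m$ and with rank $m$. For $k\ge3$, the number $N_k(m,n)$ counts those with at least $k-1$ successive Durfee squares and $k$-rank $m$. In particular $N_k(m,n)=N_k(-m,n)\ge0$ for $n\ge2$.

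Liu and Zhou \cite{LZ} found uniform asymptotics for $N_k(m,n)$ and deduced unimodality in $m$ for fixed $k$ and large $n$. Unimodality with exact thresholds is due to Ji and Zang \cite{JZ} for the crank, and to Bringmann, Man and Rolen \cite{BMR} for the rank. The subject of this paper is the stronger property of log-concavity, that is, the inequality
\begin{equation}\label{eqlc}
N_k(m,n)^2\ge N_k(m-1,n)N_k(m+1,n).
\end{equation}
For $k=1,2$ it was conjectured by Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM} and by Ji and Zang \cite{JZ}. Zhou \cite[Conjecture 1.3]{Zhou} extended the conjecture to all $k$.

\begin{conjecture}[Zhou]\label{conj}
If $k\ge1$ and $n\ge k+71$, then $(N_k(m,n))_{|m|\le n-k-71}$ is a log-concave sequence.
\end{conjecture}

The conjecture concerns the interior terms of the sequence, so it asks for \eqref{eqlc} when $|m|\le n-k-72$. The following is known.

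\begin{theorem}\label{thmknown}\leavevmode
\begin{enumerate}
\item[{\rm(i)}] {\rm(Zhou \cite[Theorem 1.4]{Zhou})} For each $k$ there is a constant $n_{\rm lc}(k)$ such that Conjecture \ref{conj} holds for $n\ge n_{\rm lc}(k)$.
\item[{\rm(ii)}] {\rm(Zhou \cite[Section 1.2]{Zhou}, by computer)} Conjecture \ref{conj} holds for $k\le10$ and $n\le1000$.
\item[{\rm(iii)}] {\rm(Mao--Shi--Zhu \cite{MSZ}; see also Mao--Shi \cite{MS})} If $k\in\{1,2\}$ and $|m|\le n-k-71$, then \eqref{eqlc} holds, with strict inequality.
\end{enumerate}
\end{theorem}

No value of $n_{\rm lc}(k)$ is given in \cite{Zhou}. The proof of (iii) in \cite{MSZ} starts from an integral along the imaginary axis whose derivation uses $2k-1\le3$.

\subsection{Main results}

We prove the conjecture for every $k$ and $n$, with one further value of $m$ at each end.

\begin{theorem}\label{thmmain}
The inequality \eqref{eqlc} holds for all integers $k\ge1$, $m$ and $n$ with $|m|\le n-k-71$. In particular, Conjecture \ref{conj} is true. The range is optimal for every $k$: if $n\ge k+143$, then \eqref{eqlc} fails at $|m|=n-k-70$.
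\end{theorem}

Theorem \ref{thmmain} follows from parts (ii) and (iii) of Theorem \ref{thmknown} and the next two statements.

\begin{theorem}\label{thmeff}
Let $|m|\le n-k-71$ and $(k,m)\ne(1,0)$. If $5k+|m|\ge54$ or $n-k-|m|\ge950$, then \eqref{eqlc} holds with strict inequality. This is the case whenever $k\ge11$ or $n\ge1000$.
\end{theorem}

\begin{proposition}\label{proend}
If $k\ge3$ and $|m|=n-k-71$, then \eqref{eqlc} holds with strict inequality.
\end{proposition}

\begin{remark}
Zhou's computation enters Theorem \ref{thmmain} only for $3\le k\le10$ and $n<1000$. We quote it and have not repeated it. Theorem \ref{thmeff} and Proposition \ref{proend} do not depend on Theorem \ref{thmknown}. Their numerical input consists of elementary constants and the values of $p(n)$ for $n\le101$. For $k=1,2$, Theorem \ref{thmeff} and the unimodality of the crank \cite{JZ} give a new proof of \eqref{eqlc} for $n\ge1000$.
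\end{remark}

We replace \eqref{eqlc} by a linear inequality, which is an alternating sum, and approximate $p$ by the first term of Rademacher's series. When $5k+|m|$ is large compared with $\sqrt{n-k-|m|}$, the terms from the second on decrease, and the first term decides the sign. Otherwise there is heavy cancellation. We then compare the sum, by a contour integral, with a partial theta function in two variables. That function solves the heat equation, so the minimum principle gives a lower bound that is uniform in $k$ and $m$.

The first term was studied by Zhou \cite[Section 5]{Zhou}. The same entire approximation to $p$, and the classical summation of an alternating series against $1/\sin\pi\zeta$, are used in \cite{MS,MSZ}.

Section \ref{sec2} collects facts on Rademacher's main term and sets up the linear inequality. Section \ref{sec3} treats the partial theta function. Section \ref{sec4} bounds the smooth alternating sum in the two regimes, and Section \ref{sec5} completes the proofs.

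\section{Preliminaries}\label{sec2}
\subsection{Rademacher's main term}

Put $A=\pi^2/6$ and $\xi=\xi(x)=2\sqrt{Ax}$, and let
$$P(x)=\frac{\pi^2}{3\sqrt3}\cdot\frac{\xi\cosh\xi-\sinh\xi}{\xi^3}.$$
The derivative $P^{(i)}$ is a positive multiple of $\xi^{-i-3/2}I_{i+3/2}(\xi)$, where $I_\nu$ is the modified Bessel function. Hence $P$ is entire with positive Taylor coefficients, and
\begin{equation}\label{eqprod}
P^{(i)}(x)=P^{(i)}(0)\prod_{\nu\ge1}\Big(1+\frac{x}{z_{i,\nu}}\Big),\qquad
xP^{(i+2)}+\big(i+\tfrac52\big)P^{(i+1)}=AP^{(i)},
\end{equation}
with all $z_{i,\nu}>0$. The explicit formulas for $P$ and $P'$ give
\begin{equation}\label{eqsize}
P(x/4)\le3.8\,e^{\xi/2}\xi^{-2},\qquad P'(x)\ge2.76\,e^{\xi}\xi^{-3}\qquad(\xi\ge25.9).
\end{equation}
For $x\ge0$ define
$$\beta_i=\frac{P^{(i+1)}}{P^{(i)}}=\sum_\nu\frac1{x+z_{i,\nu}},\qquad
\varepsilon_i=-\beta_i'=\sum_\nu\frac1{(x+z_{i,\nu})^2},\qquad
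\vartheta=\frac{\varepsilon_1}{\beta_1^2}=1-\frac{\beta_2}{\beta_1}.$$
Thus $\beta_i$ decreases in $x$, and $\beta_{i+1}=\beta_i-\varepsilon_i/\beta_i<\beta_i$.

\begin{lemma}\label{lembeta}
For $x>0$ and $i\ge0$,
\begin{gather}
\frac{2A}{i+2+\sqrt{\xi^2+(i+3)^2}}\le\beta_i\le\frac{2A}{i+2+\sqrt{\xi^2+(i+2)^2}},\label{eqamos}\\
\frac{\beta_i}{2x}\Big(1-\frac{(2i+5)\beta_i}{2A}\Big)\le\varepsilon_i\le\frac{\beta_i}{2x}.\label{eqeps}
\end{gather}
Moreover $\vartheta\le2/9$, and for $i\ge1$,
\begin{equation}\label{eqblow}
\beta_i\ge\frac{2A}{\xi}\Big(1-\frac{i+2}{\xi}\Big)=\sqrt{\frac Ax}-\frac{i+2}{2x}.
\end{equation}
\end{lemma}

\begin{proof}
Amos \cite{Amos} proved that for $\nu\ge0$ and $\xi>0$,
$$\frac{\xi}{\nu+\frac12+\sqrt{\xi^2+(\nu+\frac32)^2}}\le\frac{I_{\nu+1}(\xi)}{I_\nu(\xi)}\le\frac{\xi}{\nu+\frac12+\sqrt{\xi^2+(\nu+\frac12)^2}}.$$
Since $\beta_i=2AI_{i+5/2}(\xi)/(\xi I_{i+3/2}(\xi))$, this is \eqref{eqamos}. Squaring out the roots turns \eqref{eqamos} into
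$$-(2i+5)\beta_i^2/(4A)\le x\beta_i^2+(i+2)\beta_i-A\le0.$$
By \eqref{eqprod} we have $x\varepsilon_i=x\beta_i^2+(i+\frac52)\beta_i-A$, and \eqref{eqeps} follows.

Also by \eqref{eqprod}, $A/\beta_i=i+\frac52+x\beta_{i+1}$. So $A/\beta_2\le1+A/\beta_1$ and $A/\beta_1\ge7/2$, which give $\beta_2/\beta_1\ge7/9$. Finally, for $\xi>c=i+2\ge3$,
$$(\xi-c)\big(c+\sqrt{\xi^2+(c+1)^2}\big)\le\xi^2-c^2+(c+1)^2/2\le\xi^2.$$
This yields \eqref{eqblow}, which is trivial for $\xi\le c$.
\end{proof}

\begin{lemma}\label{lemrad}
For integers $r\ge1$ we have $|p(r)-P(r-\frac1{24})|\le0.274P(r/4)+0.43$. For $r\ge0$ we have $p(r)\le1.1P(r)+1$.
\end{lemma}

\begin{proof}
With $x=r-\frac1{24}$, Rademacher's formula \cite{Rad} reads $p(r)=\sum_{c\ge1}A_c(r)c^{-5/2}P(x/c^2)$. Here $A_1=1$, and $A_c(r)$ is a sum of $\varphi(c)$ roots of unity. By convexity,
$$P(x/c^2)\le P(0)+4c^{-2}(P(x/4)-P(0))\qquad(c\ge2).$$
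The first claim follows from $P(0)<0.634$ and
$$\sum_{c\ge2}\frac{\varphi(c)}{c^{5/2}}=\frac{\zeta(3/2)}{\zeta(5/2)}-1<0.948,\qquad
4\sum_{c\ge2}\frac{\varphi(c)}{c^{9/2}}=4\Big(\frac{\zeta(7/2)}{\zeta(9/2)}-1\Big)<0.274.$$
The second follows from the first and $P(r/4)\le\frac14P(r)+\frac34P(0)$.
\end{proof}

\subsection{A linear criterion}\label{sec22}

By symmetry we may assume $m\ge0$. Throughout, $k+m\ge2$ and
$$\kappa=k-\tfrac12,\qquad \ell=n-k-m\ge71,\qquad h=5k+m-4,\qquad r_j=n-\kappa j^2-(m-\tfrac32)j.$$
The $r_j$ are integers, and
\begin{equation}\label{eqgaps}
r_1=\ell+2,\qquad r_j-r_{j+1}=2j\kappa+k+m-2.
\end{equation}
In particular $r_1-r_2\ge\frac35(h-1)$, and $r_j-r_{j+1}\ge h$ for $j\ge2$. For $t>0$ define
\begin{gather*}
W_j=t^{-1}\big(p(r_j)-p(r_j-j)\big)-2\big(p(r_j-j)-p(r_j-2j)\big)+t\big(p(r_j-2j)-p(r_j-3j)\big),\\
W=\sum_{j\ge1}(-1)^jW_j .
\end{gather*}

\begin{lemma}\label{lemcrit}
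If $W>0$ for some $t>0$, then \eqref{eqlc} holds with strict inequality.
\end{lemma}

\begin{proof}
By the inequality of arithmetic and geometric means, it suffices to show that
$$2N_k(m,n)-t^{-1}N_k(m-1,n)-tN_k(m+1,n)\ge W.$$
For $m\ge1$, equality holds by \eqref{eqdef}. For $m=0$, the sum $W$ involves, in place of $N_k(-1,n)$, the number obtained by putting $-1$ for $|m|$ in \eqref{eqdef}. This number exceeds $N_k(1,n)$ by the coefficient of $q^n$ in
$$\frac1{(q;q)_\infty}\sum_{j\in\mathbb Z}(-1)^jq^{\kappa j^2}\big(q^{j/2}-q^{3j/2}\big).$$
For $k=2$ this series equals $1$. For $k\ge3$, Jacobi's triple product shows that the coefficient is $B_{k-1}-B_{k-2}$, where $B_i$ counts the partitions of $n$ into parts $\not\equiv0,\pm i\pmod{2k-1}$. By Gordon's theorem \cite{Gordon}, $B_i$ also counts the partitions $\lambda$ of $n$ with $\lambda_j-\lambda_{j+k-2}\ge2$ and at most $i-1$ ones. Hence $B_{k-1}\ge B_{k-2}$.
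\end{proof}

Now let $t=e^\mu$, and let $L$ be the largest $j$ with $r_j>3j$. For $s\in I:=[m-\frac32,m+\frac32]$ put
\begin{gather*}
x_j(s)=n-\tfrac1{24}-\kappa j^2-sj,\qquad S_j=j^2P'''-2\mu jP''+\mu^2P',\\
\Sigma(s)=\sum_{j=1}^L(-1)^jjS_j(x_j(s)).
\end{gather*}
Note that $0<x_j(s)<r_j$ for $j\le L$.

\begin{lemma}\label{lemsmooth}
Suppose that $1\le t\le8/7$ and that $\Sigma(s)\ge c\ge0$ on $I$. Then $W\ge c-E$, where $E=\sum_{j:\,r_j\ge0}E_j$ and
$$E_j=2.21P(r_j/4)+4\quad(j\le L),\qquad E_j=2p(r_j)\quad(j>L).$$
\end{lemma}

\begin{proof}
The three differences in $W_j$ are nonnegative, with sum at most $p(r_j)$. So $|W_j|\le2p(r_j)$, and $W_j=0$ if $r_j<0$. For $j\le L$, let $\overline W_j$ arise from $W_j$ by replacing each $p(r)$ with $P(r-\frac1{24})$. As $4+2t+2t^{-1}<8.04$, Lemma \ref{lemrad} gives $|W_j-\overline W_j|\le E_j$. Put
$$f(v)=e^{\mu v}\int_{-1/2}^{1/2}jP'(x_j(m+v+v'))\rd v'.$$
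Then $\overline W_j=f(-1)-2f(0)+f(1)=\int_{-1}^1(1-|v|)f''(v)\rd v$, and therefore
$$\sum_{j\le L}(-1)^j\overline W_j=\int_{-1}^1\int_{-1/2}^{1/2}(1-|v|)e^{\mu v}\,\Sigma(m+v+v')\rd v'\rd v\ge c.\qedhere$$
\end{proof}

\section{A lower bound for a partial theta function}\label{sec3}

For $a>0$ and real $b$ define
$$U(a,b)=\sum_{j\ge1}(-1)^jj\big(j-\tfrac12\big)^2\exp\Big(-a\big(j-\tfrac12\big)^2-b\big(j-\tfrac12\big)\Big).$$
We bound $U$ first on the line $b=0$. The recurrence \eqref{eqking} below is the eigenvalue equation for the block-counting process of Kingman's coalescent \cite{Kingman}.

\begin{lemma}\label{lemedge}
If $0<4a\le\log8$, then $U(a,0)\ge V(a):=\frac1{64}\big(7e^{-a/4}-3e^{-9a/4}\big)$.
\end{lemma}

\begin{proof}
For $r,j\ge1$ let $g_r(j)=\prod_{i=1}^{j-1}\frac{r-i}{r+i}$. Then $0\le g_r(j)\le1$, $g_r(j)=0$ for $j>r$, and $g_r(j)\to1$ as $r\to\infty$. For $r\ge2$,
\begin{equation}\label{eqking}
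r(r-1)\big(g_{r-1}(j)-g_r(j)\big)=-j(j-1)g_r(j).
\end{equation}
Put $\sigma_j=(r+j-1)g_r(j)$ and $\tau_j=(j-1)\sigma_j$. Since $\sigma_{j+1}=(r-j)g_r(j)$, we have
$$\sigma_j+\sigma_{j+1}=(2r-1)g_r(j),\qquad\tau_j+\tau_{j+1}=(r-1)(2j-1)g_r(j).$$
Telescoping gives
$$\sum_j(-1)^{j-1}g_r(j)=\frac r{2r-1}\quad(r\ge1),\qquad\sum_j(-1)^{j-1}(2j-1)g_r(j)=0\quad(r\ge2).$$
The first identity and \eqref{eqking} give $\sum_j(-1)^j(j-\frac12)^2g_r(j)=r/(8r-12)$ for $r\ge2$. Consider the linear form
$$\Lambda(\psi)=\sum_j(-1)^j\big(j-\tfrac12\big)^2\psi(j)-\tfrac7{32}\psi(1)+\tfrac3{32}\psi(2)+\tfrac{15}{32}\sum_j(-1)^{j-1}(2j-1)\psi(j).$$
Then $\Lambda(g_1)=0$, and $\Lambda(g_r)=\frac3{8(2r-3)}-\frac3{16(r+1)}>0$ for $r\ge2$.

Let $\psi_a(j)=e^{-aj(j-1)}$ and $f_r(a)=\Lambda(g_r\psi_a)$. We have $f_1=0$ and $f_r(0)\ge0$, and \eqref{eqking} gives $f_r'=r(r-1)(f_{r-1}-f_r)$. By induction, $f_r(a)\ge0$ for all $r$ and all $a\ge0$. Letting $r\to\infty$, we obtain $\Lambda(\psi_a)\ge0$ for $a>0$.

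By Jacobi's identity,
$$\Theta(a):=\sum_j(-1)^{j-1}(2j-1)\psi_a(j)=\prod_{i\ge1}(1-e^{-2ai})^3.$$
So $\Theta>0$ and $\Theta'/\Theta\ge6/(e^{2a}-1)>3$. Since
$$j\big(j-\tfrac12\big)^2=\tfrac12(2j-1)\big(j(j-1)+\tfrac14\big)+\tfrac12\big(j-\tfrac12\big)^2,$$
we find that
$$e^{a/4}U(a,0)=\tfrac12\Theta'(a)-\tfrac{23}{64}\Theta(a)+\tfrac12\Lambda(\psi_a)+\tfrac7{64}-\tfrac3{64}e^{-2a}\ge\tfrac7{64}-\tfrac3{64}e^{-2a}.\qedhere$$
\end{proof}

\begin{proposition}\label{protheta}
If $0<a\le0.42$, $b\ge0$ and $4a+b\le\log8$, then
$$U(a,b)\ge0.032+0.11a.$$
\end{proposition}

\begin{proof}
On the segment $4a+b=\log8$, $a>0$, $b\ge0$, the terms of $U$ decrease in absolute value from $j=5$ on. The first five terms therefore give
\begin{align*}
U(a,b)&\ge\frac{e^{7a/4}}{\sqrt8}\Big(-\frac14+\frac{69}{256}e^{2a}+\frac{49}{512}-\frac{405}{16384}e^{-4a}\Big)\\
&\ge\frac1{\sqrt8}\Big(\frac{1483}{16384}+\frac{69}{128}a\Big)\ge0.032+0.19a.
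\end{align*}
The function $V$ is increasing and concave on $[0,\frac14\log8]$, with $V(0)=1/16$ and $V(0.42)>0.08$. Hence $V(a)\ge0.032+0.11a$ for $a\le0.42$.

Fix $a_0\in(0,0.42]$ and consider the triangle $a\ge a_0$, $b\ge0$, $4a+b\le\log8$. By the above and Lemma \ref{lemedge}, $U\ge0.032+0.11a_0$ on the two sides $b=0$ and $4a+b=\log8$. Now $U_a+U_{bb}=0$. If $U-\epsilon a$, with $\epsilon>0$, attained its minimum over the triangle off these two sides, then at that point $U_a\ge\epsilon$ and $U_{bb}\ge0$, which is impossible. Letting $\epsilon\to0$ gives $U\ge0.032+0.11a_0$ on the whole triangle, and in particular at $a=a_0$.
\end{proof}

\section{Uniform lower bounds for $\Sigma(s)$}\label{sec4}
\subsection{The case of large $h$}

Assume that
\begin{equation}\label{eqlarge}
h\ge1.6\sqrt{\max(\ell,950)}.
\end{equation}
Then $h\ge50$, and \eqref{eqgaps} gives
\begin{equation}\label{eqgaps2}
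r_1-r_2\ge30,\qquad r_j-r_{j+1}\ge50\quad(j\ge2).
\end{equation}

\begin{proposition}\label{prolarge}
Assume \eqref{eqlarge} and $\ell\ge100$, and let $\mu=\beta_1(x_1(m))$. Then $0<\mu<\log(8/7)$, and $\Sigma(s)\ge13.9\,e^{\xi}\xi^{-6}$ on $I$, where $\xi=\xi(r_1)>25.9$.
\end{proposition}

\begin{proof}
We use the identity
\begin{equation}\label{eqSj}
S_j=P'\cdot\big((j\beta_1-\mu)^2-j^2\varepsilon_1\big).
\end{equation}

\emph{The first term.} We have $x_1(m)=\ell+\frac{11}{24}$. The point $x=x_1(s)$ satisfies $|x-x_1(m)|\le\frac32$ and $r_1-3.05\le x\le r_1$. On this range $x\ge98.95$ and $x\ge0.97r_1$. Lemma \ref{lembeta} gives
$$0.884\cdot\frac{2A}\xi\le\beta_1(x)\le0.1147,\qquad\frac{7.22}{\xi^3}\le\varepsilon_1(x)\le\frac{12}{\xi^3}.$$
In particular $\mu<\log(8/7)$, and $(\beta_1(x)-\mu)^2\le324\,\xi^{-6}\le0.02\,\xi^{-3}$. Also
$$P'(x)\ge e^{-3.05\cdot0.1147}P'(r_1)\ge0.704P'(r_1).$$
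By \eqref{eqSj} and \eqref{eqsize},
$$-S_1(x)\ge0.704\cdot2.76\cdot7.2\,e^\xi\xi^{-6}\ge13.9\,e^\xi\xi^{-6}.$$

\emph{The other terms.} It remains to show that the numbers $jS_j(x_j(s))$, $2\le j\le L$, are nonnegative and nonincreasing. Their arguments lie in $(0,\ell]$, where $\beta_1\ge\mu$ and so $j\beta_1-\mu\ge(j-1)\beta_1$. Put $Q_j=P'\cdot(j\beta_1-\mu)^2$. On $(0,\ell]$ and for $j\ge2$, we obtain
$$0<(1-4\vartheta)Q_j\le S_j\le Q_j,\qquad(j+1)Q_{j+1}\le6jQ_j,\qquad(\log Q_{j+1})'\ge\beta_1(1-3\vartheta).$$
By Lemma \ref{lembeta}, the value of $\beta_1(1-3\vartheta)$ at $z$ is at least $\beta_1(z)/3$, and also at least
$$\lambda(z):=\sqrt{A/z}-3/z.$$
The first bound exceeds $0.085$ for $z\le10$. The function $\lambda$ first increases and then decreases, and $\lambda(10)>0.1$. Hence $(\log Q_{j+1})'\ge\min(0.085,\lambda(x))$ on $(0,x]$ for $10\le x\le\ell$.

Let $2\le j<L$ and $x=x_j(s)$. Then $0<x_{j+1}(s)\le x-h$, so $x\ge50$. Moreover $\vartheta(x)\le1/(\xi(x)-3)$ by \eqref{eqeps} and \eqref{eqblow}. It follows that
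$$\frac{(j+1)S_{j+1}(x_{j+1}(s))}{jS_j(x_j(s))}\le6\,\frac{\xi(x)-3}{\xi(x)-7}\,\exp\big(-h\min(0.085,\lambda(x))\big).$$
For $50\le x\le400$ the right side is at most $8.2e^{-2.8}<1$. For $x\ge400$ it is at most $6.55e^{-h\lambda(x)}$. If $400\le x\le950$, then $h\lambda(x)\ge50\lambda(950)>1.89$. If $x\ge950$, then $h\ge1.6\sqrt x$, so $h\lambda(x)\ge1.6\sqrt A-4.8/\sqrt{950}>1.89$. Since $e^{1.89}>6.55$, the ratio is less than $1$ in every case.
\end{proof}

\subsection{The case of small $h$}

We need one elementary estimate.

\begin{lemma}\label{lemelem}
Let $0\le X\le Y\le30$ and $\tau=0.00675\,Y^2$. Then
\begin{align*}
(e^\tau-1)e^{-0.778Y+0.506X}&\le0.0064+0.0103X,\\
0.0135\,(Y+0.3)e^{\tau-0.778Y+0.506X}&\le0.0083+0.0068X.
\end{align*}
\end{lemma}

\begin{proof}
The left sides are convex in $X$, so it suffices to treat $X=0$ and $X=Y$. We use $e^\tau-1\le\tau e^\tau$. The critical points below are roots of quadratic equations.

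On $[0,30]$, the function $Y^2e^{\tau-0.778Y}$ is largest at $Y=2.69\ldots$, where it is less than $0.94$. The function $(Y+0.3)e^{\tau-0.778Y}$ is largest at $Y=1.00\ldots$, where it is less than $0.61$. This settles $X=0$.

For $X=Y$, put $f=e^{\tau-0.272Y}$. It suffices to show that $\min(\tau,1)f\le0.0103Y$ and $(Y+0.3)f\le0.61+Y/2$. On $[20,30]$ we have $f\le1/8$, and both are clear. On $[0,20]$, the function $Yf$ is largest at $Y=4.83\ldots$, where it is less than $1.521$. This gives the first inequality, and the second for $Y\ge2.5$. For $Y\le2.5$ we have $f\le1/(1+0.255Y)$, and
$$(0.61+Y/2)(1+0.255Y)-(Y+0.3)=0.31-0.34445Y+0.1275Y^2>0.\qedhere$$
\end{proof}

\begin{proposition}\label{prosmall}
Assume that $\ell\ge950$ and $h\le1.6\sqrt\ell$. Let $x_*=n-\frac1{24}-\frac\kappa4-\frac m2$ and $\mu=\frac12\beta_2(x_*)$. Then $0<\mu<\log(8/7)$, and $\Sigma(s)\ge0.001P'''(\ell)$ on $I$.
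\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} Fix $s\in I$ and put
$$x_0=n-\tfrac1{24}-\tfrac\kappa4-\tfrac s2,\qquad\beta=\beta_3(x_0),\qquad\delta=\frac1{2\beta x_0},\qquad a=\beta\kappa,\qquad b=\beta(\kappa+s).$$
Then $x_0,x_*\ge\ell$ and $|x_0-x_*|\le\frac34$. Also $b\ge0$, because $k+m\ge2$. By \eqref{eqamos},
$$\mu<0.03,\qquad\delta<0.013485,\qquad\beta\sqrt{x_0}\ge1.2.$$
Both $4a+b$ and $5a$ are at most
$$\beta(h+3)\le\frac{2A(1.6\sqrt\ell+3)}{2\sqrt{A\ell}+5}\le1.6\sqrt A<2.053<\log8.$$
So $a<0.411$, and Proposition \ref{protheta} applies to $(a,b)$.

For complex $u$ write $\zeta=u+\frac12$ and $y=y(u)=au^2+bu$. Then $x_j(s)=x_0-y(j-\frac12)/\beta$. Define
\begin{gather*}
\Phi_i(y)=\frac{P^{(i)}(x_0-y/\beta)}{P^{(i)}(x_0)},\qquad c_2=\frac{\beta_2(x_*)}{\beta_2(x_0)},\qquad c_1=c_2^2\big(1-\vartheta(x_0)\big),\\
F(u)=\zeta\big(\zeta^2\Phi_3(y)-c_2\zeta\Phi_2(y)+\tfrac14c_1\Phi_1(y)\big),\qquad G(u)=\zeta u^2e^{-y}.
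\end{gather*}
With this notation,
$$\frac{\Sigma(s)}{P'''(x_0)}=\sum_{j=1}^L(-1)^jF\big(j-\tfrac12\big),\qquad U(a,b)=\sum_{j\ge1}(-1)^jG\big(j-\tfrac12\big).$$
By \eqref{eqeps}, $|\log c_2|\le3/(8\cdot950)$ and $\vartheta(x_0)\le\delta$. Hence $|c_2-1|\le0.0004$, $c_1\le1.0008$ and $|c_1-1|\le0.0143$.

\medskip
\emph{Step 2: pointwise bounds.} Let $\Re y\ge0$, and put
$$\mathcal E=\exp\big(-(1-2\delta)\Re y+\tfrac12\delta|y|^2\big).$$
Write $z_\nu=z_{3,\nu}$. By \eqref{eqprod} and \eqref{eqeps}, $\Phi_3(y)=\prod_\nu(1-\gamma_\nu y)$, where
$$\gamma_\nu=\frac1{\beta(x_0+z_\nu)}\le2\delta,\qquad\sum_\nu\gamma_\nu=1,\qquad\sum_\nu\gamma_\nu^2\le\delta.$$
Let $\Pi_\nu$ be this product with the $\nu$th factor removed. The inequality
\begin{equation}\label{eqfac}
|1-w|\le\exp\big(-\Re w+\tfrac12|w|^2\big)
\end{equation}
gives $|\Phi_3|\le\mathcal E$ and $|\Pi_\nu|\le\mathcal E$. Integrating $(e^y\Phi_3)'=-ye^y\sum_\nu\gamma_\nu^2\Pi_\nu$ along the segment from $0$ to $y$, we get
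\begin{equation}\label{eqP3}
|\Phi_3-e^{-y}|\le e^{-(1-2\delta)\Re y}\big(e^{\delta|y|^2/2}-1\big).
\end{equation}

By \eqref{eqprod}, the quotient $R=P''/P'''$ satisfies $AR(x)=\frac92+\sum_\nu x/(x+z_\nu)$. Therefore
$$\Phi_2-\Phi_3=-\frac{y}{A\beta R(x_0)}\sum_\nu\frac{z_\nu}{(x_0+z_\nu)^2}\,\Pi_\nu.$$
As $R'/R=\varepsilon_2/\beta_2\le1/(2x_0)$ at $x_0$, this gives $|\Phi_2-\Phi_3|\le\delta|y|\mathcal E$. The relation $AP'=xP'''+\frac72P''$ shows that $\Phi_1$ is a convex combination of $(1-2\delta y)\Phi_3$ and $\Phi_2$. So $|\Phi_1-\Phi_3|\le2\delta|y|\mathcal E$. Now
$$F-G=\zeta\Big(u^2(\Phi_3-e^{-y})-\zeta(c_2\Phi_2-\Phi_3)+\tfrac14(c_1\Phi_1-\Phi_3)\Big).$$
For $|\zeta|\ge\frac12$, the bounds on $c_1$, $c_2$ and $\delta$ yield
\begin{equation}\label{eqFG}
|F-G|\le|\zeta||u|^2|\Phi_3-e^{-y}|+0.0135\,|\zeta|\big(|\zeta|+\tfrac12\big)(|y|+0.3)\,\mathcal E.
\end{equation}

We also need a cruder bound. Apply \eqref{eqfac} and \eqref{eqeps} to the product for $P^{(i)}$, and recall that $\beta_i(x_0)\ge\beta$ for $i\le3$. If $\Re y\ge\frac12\delta|y|^2$, this gives $|\Phi_i|\le\exp(-\Re y+\frac12\delta|y|^2)$ for $i=1,2,3$, and so
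\begin{equation}\label{eqcrude}
|F(u)|\le(|u|+1)^3\exp\big(-\Re y+\tfrac12\delta|y|^2\big).
\end{equation}
For real $0\le y\le\beta x_0$, the products give $0\le\Phi_i\le e^{-y}$, and so $|F(u)|\le(|u|+1)^3e^{-y}$.

\medskip
\emph{Step 3: the contour.} Let $T_0=1/(3\delta)=\frac23\beta x_0$, so that $T_0>24.7$ and $T_0\ge0.8\sqrt{x_0}$. Let $J$ be the largest integer with $y(J)\le T_0$. Since $y(7)=7(4a+b)+21a<24$, we have $J\ge7$. Also $J^2\le\frac43x_0$ and $x_J(s)\ge x_0/3>3J$, whence $J\le L$. We shall use that $y(\theta v)\ge\theta^2y(v)$ for $v\ge0$ and $0\le\theta\le1$.

For $J<j\le L$, the point $u=j-\frac12$ satisfies $u\le\sqrt{2x_0}$ and $y(u)\ge(15/16)^2T_0\ge0.7\sqrt{x_0}$. Hence
\begin{equation}\label{eqtail}
\sum_{J<j\le L}\big|F\big(j-\tfrac12\big)\big|\le\tfrac14\big(\sqrt{2x_0}+2\big)^4e^{-0.7\sqrt{x_0}}<0.0005.
\end{equation}

By the residue theorem,
$$\sum_{j\le J}(-1)^jF\big(j-\tfrac12\big)=\frac1{2\ri}\oint\frac{F(u)}{\cos\pi u}\rd u,$$
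taken around the triangle with vertices $0$ and $J(1\pm\frac34\ri)$. Likewise, $U(a,b)$ is the corresponding integral of $G$ along the two full rays $u=\rho(4\pm3\ri)/5$, $\rho\ge0$. On these rays,
\begin{equation}\label{eqcos}
\frac1{|\cos\pi u|}\le2.3\,e^{-3\pi\rho/5}.
\end{equation}
Indeed, on the upper ray $2|\cos\pi u|=e^{3\pi\rho/5}|1+e^{2\pi\ri u}|$, and $\min_{\theta\ge0}e^{-3\theta/4}\cos\theta>-0.13$.

A point of the triangle has the form $u=v(1+\ri\sigma)$ with $0\le v\le J$ and $|\sigma|\le\frac34$. There $\Re y\ge(1-\sigma^2)y(v)$, $|y|\le(1+\sigma^2)y(v)$ and $\delta y(v)\le\frac13$. Consequently
\begin{equation}\label{eqexp}
\Re y-\tfrac12\delta|y|^2\ge y(v)\big(\tfrac56-\tfrac43\sigma^2-\tfrac16\sigma^4\big)\ge y(v)\big(\tfrac56-1.08|\sigma|\big)\ge0,
\end{equation}
so \eqref{eqcrude} is valid on the whole triangle.

\medskip
\emph{Step 4: the three integrals.} By conjugation, the two rays contribute equally to our bounds, which cancels the factor $\frac12$.

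(a) \emph{The rays with $\rho\le8$.} These lie on the triangle, since $5J/4>8$. Put $Y=y(\rho)$ and $X=a\rho^2$. Then $|y|\le Y\le8(4a+b)+32a<30$ and $\Re y=0.8Y-0.52X$. Thus $(1-2\delta)\Re y\ge0.778Y-0.506X$. Also $|\zeta|\le\rho+\frac12$ and $|\zeta|(|\zeta|+\frac12)\le\rho^2+1.3\rho+0.5$. By \eqref{eqP3}, \eqref{eqFG} and Lemma \ref{lemelem},
$$|F-G|\le(0.0064+0.0103a\rho^2)\rho^2\big(\rho+\tfrac12\big)+(0.0083+0.0068a\rho^2)(\rho^2+1.3\rho+0.5).$$
For $i=0,\dots,5$, the integrals $\int_0^\infty\rho^ie^{-3\pi\rho/5}\rd\rho$ are less than
$$0.5306,\quad0.2815,\quad0.2987,\quad0.4753,\quad1.0086,\quad2.6754.$$
By \eqref{eqcos}, this part of the difference of the two integrals is at most $0.027+0.104a$.

(b) \emph{The rays with $\rho\ge8$.} Here $|G|\le(\rho+1)^3$, and $|F|\le(\rho+1)^3$ for $\rho\le5J/4$. The contribution is at most
$$4.6\int_8^\infty(\rho+1)^3e^{-3\pi\rho/5}\rd\rho<0.0007.$$

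(c) \emph{The vertical side $u=J+\ri\eta$.} Here $|\cos\pi u|=\cosh\pi\eta$. Let $0<T\le y(J)$ with $1.08T<\pi J$. By \eqref{eqcrude} and \eqref{eqexp}, the contribution is at most
$$2\big(\tfrac54J+1\big)^3\int_0^\infty e^{-5T/6-(\pi-1.08T/J)\eta}\rd\eta\le\frac{5.41\,J^3e^{-5T/6}}{\pi-1.08T/J}.$$
Recall that $y(J)\ge T_0J^2/(J+1)^2$. For $7\le J\le14$ we may take $T=18.9$, and the bound is less than $0.0013$. For $J\ge15$ we have $y(J)\ge21.7$ and $y(J)\ge0.7\sqrt{x_0}\ge0.6J$. We take $T=\max(21.7,0.6J)$, and the bound is at most
$$3.43\,J^3e^{-\max(18.08,\,J/2)}<0.0025.$$

\medskip
Adding (a), (b), (c) and \eqref{eqtail}, and using Proposition \ref{protheta}, we conclude that
$$\frac{\Sigma(s)}{P'''(x_0)}\ge U(a,b)-0.0307-0.104a>0.001.$$
Since $P'''(x_0)\ge P'''(\ell)$, the proposition follows.
\end{proof}

\section{Log-concavity of $k$-rank functions}\label{sec5}

We keep the notation of Subsection \ref{sec22}. The hypothesis of Theorem \ref{thmeff} says that $h\ge50$ or $\ell\ge950$. So either $\ell\ge950$ and $h\le1.6\sqrt\ell$, or \eqref{eqlarge} holds. In each case we find $t$ with $W>0$, and Lemma \ref{lemcrit} then applies.

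\subsection{The case of $\ell\ge950$ and $h\le1.6\sqrt\ell$}

Take $\mu$ as in Proposition \ref{prosmall}, and put $\xi=\xi(\ell)>79$. By \eqref{eqsize} and \eqref{eqblow},
$$P'''(\ell)=P'(\ell)\beta_1(\ell)\beta_2(\ell)\ge24\,e^\xi\xi^{-5}.$$
By \eqref{eqgaps}, $r_j\le r_1-j(j-1)/2$, so $r_j\ge0$ forces $j\le1.5\sqrt\ell$. If moreover $j>L$, then $r_j\le3j\le r_1/4$. Lemma \ref{lemrad} therefore gives $E_j\le2.21P(r_1/4)+4\le3P(r_1/4)$ for all $j$ with $r_j\ge0$. By \eqref{eqsize},
$$E\le4.5\sqrt\ell\,P(r_1/4)\le2\xi e^{\xi/2}.$$
Lemma \ref{lemsmooth} and Proposition \ref{prosmall} yield $W\ge0.024\,e^\xi\xi^{-5}-2\xi e^{\xi/2}>0$.

\subsection{The case of large $h$ and $\ell\ge100$}

Assume \eqref{eqlarge}. Take $\mu$ and $\xi=\xi(r_1)>25.9$ as in Proposition \ref{prolarge}, and put $\hat r_j=r_1-30(j-1)$. We claim that
$$E_j\le2.21P(\hat r_j/4)+60\qquad\text{whenever }r_j\ge0.$$
By \eqref{eqgaps2}, $\hat r_j\ge r_j+20(j-2)$ for $j\ge2$, so the claim is clear for $j\le L$. Let $j>L$, so that $r_j\le3j$. If $j\le3$, then $E_j\le2p(9)=60$. If $j\ge4$, then $4r_j\le r_j+9j\le\hat r_j$, and Lemma \ref{lemrad} applies.

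As $P$ is log-concave on $[0,\infty)$, we have $P(\hat r_j/4)\le P(r_1/4)e^{-g(j-1)}$ with $g=7.5\beta_0(r_1/4)$. By \eqref{eqamos}, $g\ge41/\xi$. The function $\xi(1-e^{-41/\xi})$ is increasing, and exceeds $20.5$ at $\xi=25.9$. At most $1+r_1/30$ indices have $r_j\ge0$. Hence, by \eqref{eqsize},
$$E\le2.21\cdot\frac{\xi}{20.5}\cdot3.8\,e^{\xi/2}\xi^{-2}+60+\frac{\xi^2}{2A}\le0.43\,e^{\xi/2}\xi^{-1}.$$
Lemma \ref{lemsmooth} and Proposition \ref{prolarge} give
$$W\ge e^{\xi/2}\xi^{-1}\big(13.9\,e^{\xi/2}\xi^{-5}-0.43\big).$$
This is positive, because $e^{\xi/2}\xi^{-5}$ increases for $\xi\ge10$ and exceeds $0.036$ at $\xi=25.9$.

\subsection{The case of large $h$ and $71\le\ell\le99$}

Take $t=8/7$. Then $56W_j=D_j(r_j)$, where
$$D_j(r)=49p(r)-161p(r-j)+176p(r-2j)-64p(r-3j).$$
The values of $p(n)$ for $n\le101$ give the following table.
\begin{center}\small
\begin{tabular}{rr|rr|rr|rr|rr}
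$r$&$-D_1(r)$&$r$&$-D_1(r)$&$r$&$-D_1(r)$&$r$&$-D_1(r)$&$r$&$-D_1(r)$\\\hline
73&61174&79&100490&85&158543&91&232438&97&299710\\
74&1741&80&15694&86&37195&92&58008&98&44378\\
75&71412&81&116709&87&180313&93&256142&99&307797\\
76&7141&82&23976&88&47548&94&63161&100&22151\\
77&83900&83&134986&89&204344&95&277885&101&303542\\
78&10787&84&30217&90&53336&96&58171&&
\end{tabular}
\end{center}
They also give $D_2(0)=D_2(1)=49$, $D_2(2)=-63$, $D_2(3)=-14$, and $D_2(r)>0$ for $4\le r\le71$. Thus
\begin{equation}\label{eqD2}
D_2(r)\ge-63\qquad(r\le71).
\end{equation}
The difference $p(r)-p(r-3)$ counts the partitions of $r$ with no part $3$, so it is nondecreasing in $r$. It follows that $D_3(r)\le49(p(r)-p(r-3))$.

Assume \eqref{eqlarge}. By \eqref{eqgaps2}, $r_2\le71$, $r_3\le\ell-78$ and $r_4<0$. So
$$56W=-D_1(\ell+2)+D_2(r_2)-D_3(r_3).$$
If $\ell\le79$, then $r_3\le1$ and $56W\ge1741-63-49>0$. If $80\le\ell\le99$, then $r_3\le21$ and $56W\ge22151-63-49\cdot407>0$.

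This proves the first assertion of Theorem \ref{thmeff}. For the second, note that $k\ge11$ gives $5k+m\ge55$. If $n\ge1000$ and $\ell<950$, then $k+m\ge51$, so again $5k+m\ge55$.\qed

\subsection{The proof of Proposition \ref{proend}}

Here $\ell=71$ and $k\ge3$, and we keep $t=8/7$. We have
$$r_2=76-3k-m,\quad r_3=80-8k-2m,\quad r_4=85-15k-3m,\quad r_5=91-24k-4m,\quad r_6<0,$$
and
$$56W=61174+D_2(r_2)-D_3(r_3)+D_4(r_4)-D_5(r_5).$$
For $k=3$ and $m\le4$ the values are as follows.
\begin{center}\small
\begin{tabular}{c|rrrr|r}
$m$&$D_2(r_2)$&$D_3(r_3)$&$D_4(r_4)$&$D_5(r_5)$&$56W$\\\hline
0&474427&654956&166737&7235&40147\\
1&423618&506244&105318&3030&80836\\
2&378403&389840&65554&1149&114142\\
3&338866&299168&40168&413&140627\\
4&301610&228587&24175&147&158225
\end{tabular}
\end{center}
In all other cases $r_5<0$, $r_4\le25$, and $r_3$ is even and at most $48$. Direct evaluation shows that:
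\begin{itemize}
\item $D_4(r)\ge0$ for $r\le25$;
\item $D_3(r)\le55836$ for even $r\le38$, and $D_3(r)\le228587$ for even $r\le48$;
\item $D_2(r)\ge189378$ for $59\le r\le67$.
\end{itemize}
If $r_3\le38$, then \eqref{eqD2} gives $56W\ge61174-63-55836>0$. If $r_3\ge40$, then $r_2=r_3/2+36+k\ge59$, and $56W\ge61174+189378-228587>0$. Lemma \ref{lemcrit} completes the proof.\qed

\subsection{The proof of Theorem \ref{thmmain}}

For $k\le2$ the inequality is Theorem \ref{thmknown}(iii). Let $k\ge3$. If $k\ge11$ or $n\ge1000$, apply Theorem \ref{thmeff}. Otherwise, Theorem \ref{thmknown}(ii) covers $|m|\le n-k-72$, and Proposition \ref{proend} covers $|m|=n-k-71$.

Finally, let $n\ge k+143$ and $m=n-k-70$. Then $r_2=75-3k-m<0$, so only the term $j=1$ of \eqref{eqdef} contributes. We obtain $N_k(m+i,n)=p(71-i)-p(70-i)$ for $i=0,\pm1$, and
$$N_k(m,n)^2-N_k(m-1,n)N_k(m+1,n)=609237^2-695578\cdot533623=-6696925<0.$$
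This completes the proof.\qed

\end{document}
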